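\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath,enumitem,hyperref}
\setlist[enumerate]{label={(\alph*)}}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\dens}{dens}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}{Construction}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\bv}{\mathbf v}
\newcommand{\bR}{\mathbf R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\Zmod}[1]{\ZZ/{#1}\ZZ}

\begin{document}
\title{Undecidability and Aperiodicity for Words in a Grid}
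\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How densely can a word be packed into a word search? Halberstam and Schildkraut solved this problem in one dimension. They asked for which words the optimum in higher dimensions comes from stacking the one-dimensional optimum, and whether the optimum is always attained by a periodic grid. We show that, already in the plane, the first question is undecidable and the answer to the second is no. Both results follow from a universality theorem: every finite-range, translation-invariant optimization problem on $\ZZ^2$ with integer weights is simulated exactly by a single word over a fixed alphabet.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Patchell and Spiro \cite{PS} asked how many copies of a word $w$ a grid can hold, when copies may be read horizontally, vertically, or diagonally. Alon and Kravitz \cite{AK} solved the asymptotic problem in every dimension for a class of words including all those with distinct letters. For these words it is optimal to fill one row as well as possible and repeat it.

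Halberstam and Schildkraut \cite{HS} took up general words, and we follow their terminology. A \emph{grid} is a labeling of a finite discrete torus by letters. The \emph{concentration} $c_d(w,\Gamma)$ is the number of appearances of $w$ per cell of a $d$-dimensional grid $\Gamma$, and $C_d(w)$ is its supremum over $\Gamma$. A grid attaining the supremum is \emph{extremal}. Repeating an optimal row shows that $C_d(w)\geq3^{d-1}C_1(w)$ \cite[Proposition~1.3]{HS}, and $w$ is \emph{$d$-stackable} if equality holds.

The paper \cite{HS} gives a formula for $C_1(w)$. It also shows that one-dimensional extremal grids always exist, and that those for a given word share one letter distribution. In the plane, it decides stackability for all words of length at most four and for several infinite families. Some non-stackable words there come from the modular $n$-queens problem, whose higher-dimensional version has since been solved by Halberstam, Lee, and Schildkraut \cite{HLS}. The general picture was left open.

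\begin{question}[{\cite[Questions 2.3, 2.5, and 9.5]{HS}}]\label{qn:main}
Which words are $d$-stackable? Does every word have an extremal grid in every dimension? Do the extremal grids for a given word and dimension share a letter distribution?
\end{question}

By analogy with the failure of the periodic tiling conjecture \cite{GT}, it is suggested in \cite{HS} that extremal grids might fail to exist when $d$ is large.

\subsection{Main results}

We show that the ordinary planar word search already exhibits this failure, and that the first part of Question~\ref{qn:main} has no algorithmic answer.

\begin{theorem}\label{thm:main}
There is a finite alphabet $\mathsf\Sigma$ for which the following hold.
\begin{enumerate}
\item (Stackability) It is undecidable whether a word over $\mathsf\Sigma$ is $2$-stackable.
\item (Aperiodicity) Some word over $\mathsf\Sigma$ has no two-dimensional extremal grid. Whether a given word has one is undecidable.
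\item (Letter distributions) Some word over $\mathsf\Sigma$ has two two-dimensional extremal grids with different letter distributions.
\end{enumerate}
\end{theorem}

Part (c) also gives a negative answer to the stability question \cite[Question~9.6]{HS}.

Theorem~\ref{thm:main} comes from a general statement. A \emph{potential} is a function $\Phi\colon\mathsf S^D\to\ZZ$, where $\mathsf S$ is a finite set of symbols and $D\subset\ZZ^2$ is a finite nonempty window. The \emph{average} of $\Phi$ on a periodic configuration $\ZZ^2\to\mathsf S$ is its mean over all translates of the window. Let $\beta(\Phi)$ be the supremum of these averages, and call a periodic configuration attaining it a \emph{periodic maximizer}. Up to sign, $\beta(\Phi)$ is the ground state energy density of a classical lattice model; see \cite{WC} for the complexity of such numbers.

\begin{theorem}[Universality]\label{thm:universal}
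There are a finite alphabet $\mathsf\Sigma$ and an algorithm which, given a potential $\Phi$, outputs a word $w$ over $\mathsf\Sigma$ and a rational number $\lambda>0$ such that
\[C_2(w)=3C_1(w)+\lambda\max\big(\beta(\Phi),0\big).\]
If $\beta(\Phi)>0$, then $w$ has a two-dimensional extremal grid if and only if $\Phi$ has a periodic maximizer. If $\Phi$ is identically zero, then $w$ has two such grids with different letter distributions.
\end{theorem}

\section{Definitions, techniques, and organization}\label{sec:definition}

\subsection{Definitions and notation}

From now on $d=2$. An object on $\ZZ^2$ is \emph{periodic} if it is invariant under a subgroup of finite index, and $\dens X$ is the density of a periodic set $X$. We identify a grid with its periodic lift to $\ZZ^2$. Geometric arguments take place in the lift, and counting takes place on the torus. Distances are in the supremum norm.

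The four \emph{directions} are the axis directions $\bv_1=(1,0)$ and $\bv_2=(0,1)$ and the diagonal directions $\bv_3=(1,1)$ and $\bv_4=(1,-1)$. Our words have the form $w=w_{-k}\cdots w_k$. A \emph{copy} of $w$ in $\Gamma$ consists of a \emph{center} $c$, a direction $\bv$, and an \emph{orientation} $\eps=\pm1$ such that $\Gamma(c+t\bv)=w_{\eps t}$ for $|t|\leq k$. We call $t$ the \emph{position} of the cell $c+t\bv$ on the copy. The number of copies is $\ct(w,\Gamma)$.

\subsection{Consequences of universality}

Before describing the construction, we deduce our first theorem from the second.

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:universal}]
Part (c) is immediate. For (b), fix a set $\mathcal T_0$ of Wang tiles which tiles the plane but has no periodic tiling \cite{Berger}. Let $\mathcal T$ be any tile set, possibly empty, with colors disjoint from those of $\mathcal T_0$. On configurations of tiles from $\mathcal T\cup\mathcal T_0$, let $\Phi$ indicate that the tile at the origin matches its upper and right neighbors. Then $\beta(\Phi)=1$, as we see by repeating large squares from a tiling. A periodic maximizer exists exactly when $\mathcal T$ tiles periodically. This fails for empty $\mathcal T$ and is undecidable in general \cite{GK}.

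For (a), it suffices to turn a Turing machine, run on an empty one-way tape, into a potential with $\beta(\Phi)>0$ exactly when the machine halts. We adapt the usual space-time encoding. Write each instantaneous description as a row enclosed in brackets, with the head's state recorded in the scanned symbol. The right bracket moves one step whenever the head runs into it. Add two new symbols, \emph{seed} and \emph{void}.

A seed \emph{prescribes} the initial description, with its left bracket directly above the seed. Any other site prescribes the symbol above it by the rule of the machine, looking at itself and its two neighbors. Brackets do not look outward, and a moving bracket also prescribes its own new position. A site which sees a void, a halted head, or a meaningless combination prescribes nothing. A site is \emph{faulty} if one of its prescriptions is disobeyed. Let $\Phi$ be the indicator of a seed minus the indicator of a faulty site.

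Suppose the machine halts. Start from one seed, obey all prescriptions, and write void elsewhere. After the halt, voids spread from the head and erase the row. Repeating the resulting finite diagram shows that $\beta(\Phi)>0$.

Suppose it does not halt. In a periodic configuration, the true computation cannot continue forever above a seed, since the seed recurs in its own column. So the last correct row, or else the seed itself, contains a faulty site. A faulty site in that row determines the seed: walk left to the bracket and then down. Thus faults are at least as dense as seeds, and $\beta(\Phi)\leq0$.
\end{proof}

\begin{remark}
It follows that some $2$-stackable word cannot be proved stackable by any finitely supported weight function in the sense of \cite[Proposition~5.2]{HS}. Otherwise we could decide stackability by solving the linear programs for larger and larger supports while also searching for a grid that beats stacking.
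\end{remark}

\subsection{Power residues and marks}

A word has no wildcards, and it is read in the same way in every direction. Moreover, a grid that beats stacking must cover the average cell more than three times. We need to find room for a computation in such a crowded arrangement.

Our word has length slightly less than a modulus $n$, and its letters record power residue symbols modulo $n$. Wherever many copies cross, this forces their centers onto a translate of a lattice of index $n$. The residue symbols form a palindrome, so each copy may still be reversed. We break this symmetry with a few \emph{marks} near the middle of the word. In the intended lattice, the marks fall into the short gaps between consecutive copies in other directions, except that the two diagonal directions see each other's marks.

The intended grids fill the directions $\bv_1,\bv_2,\bv_3$ completely. The orientations of the $\bv_3$-copies form an array of bits, and an extra $\bv_4$-copy fits wherever this array displays a certain pattern. We choose the pattern to encode $\Phi$.

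\subsection{Organization}

Section~\ref{sec:rigid} establishes the rigidity given by power residues. Section~\ref{sec:peierls} turns it into an exact upper bound, by showing that mixing different lattices never helps. Section~\ref{sec:pattern} encodes a potential by a pattern of bits, independently of the preceding two sections. Section~\ref{sec:word} builds the word and proves Theorem~\ref{thm:universal}. Section~\ref{sec:conclusion} lists open questions.

\section{Power residues}\label{sec:rigid}

Fix a sufficiently small absolute constant $\eta>0$ with $1/\eta\in\ZZ$. Put $M=\eta^{-2}$ and $\delta=\eta^4$, and fix a prime $m>\eta^{-9}$. In this section and the next, implied constants are absolute and do not depend on $\eta$.

Let $n>1$ be squarefree, with every prime factor congruent to $1$ modulo $m$. Let $H$ be the group of $m$th powers in $(\Zmod n)^\times$, which contains $-1$. Define
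\[u(t)=\big(t^{(q-1)/m}\bmod q\big)_{q\mid n},\]
where $q$ runs over primes. Note that $u(-t)=u(t)$. We call $w=w_{-k}\cdots w_k$ a \emph{residue word} modulo $n$ if
\begin{enumerate}[label={(W\arabic*)}]
\item $(1-\eta)n\leq2k<n$, and $1,2,\ldots,2M$ lie in distinct cosets of $H$;
\item $w_t=w_{t'}$ implies $u(t)=u(t')$;
\item distinct copies of $w$ along one line always have centers at least $2k$ apart.
\end{enumerate}

For an affine map $\phi(x)=\xi\cdot x+\xi_0$ from $\ZZ^2$ to $\Zmod n$, the \emph{slope} in direction $\bv$ is $\xi\cdot\bv$. The direction is \emph{live} if its slope lies in $H$. A \emph{phase} is such a map with at least two live directions, taken up to multiplication by $H$. A copy \emph{belongs} to $\phi$ if its direction is live and $\phi$ vanishes at its center. The letter in any cell $x$ of such a copy has $u$-value $u(\phi(x))$.

A \emph{bundle} is a set of at least $\delta n$ parallel copies on distinct lines. Two copies \emph{meet} if they share a cell. The next lemma is a sparse, bipartite relative of the theorem of Carlitz and McConnel on functions whose difference quotients lie in a multiplicative subgroup \cite{Carlitz,McConnel}. Its proof is in the polynomial tradition of those papers and \cite{BL}.

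\begin{lemma}\label{lem:rigid}
Copies of a residue word in any grid have the following properties.
\begin{enumerate}
\item If every member of one bundle meets every member of a nonparallel bundle, then both bundles belong to a common phase.
\item If a copy meets every member of a nonparallel bundle belonging to $\phi$, then it belongs to $\phi$.
\item In a square of side $O(n)$, only $O(n/m)$ copies belong to both of two given distinct phases. In particular, a bundle in such a square belongs to at most one phase.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) and (b), the Chinese remainder theorem lets us work modulo one prime $q\mid n$. Put $e=(q-1)/m$, so that $\delta q>2e$.

(a) Let the directions be $\bv$ and $\bv'$. As $n$ is odd, we may write each cell as $X\bv+Y\bv'$ modulo $n$. Let $(X,Y)$ and $(X',Y')$ be centers from the first and second bundles. Comparing letters where the two copies meet gives
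\begin{equation}\label{eq:power}
(X-X')^e=(Y-Y')^e\quad\text{in }\FF_q.
\end{equation}
The members of the first bundle meet a fixed member of the second at distinct positions. Hence $Y$ takes at least $\delta n$ values modulo $n$, and more than $2e$ values modulo $q$. The same holds for $X'$.

The polynomials $(X-X')^e$, for $e+1$ distinct values of $X'$, span the polynomials in $X$ of degree at most $e$. So \eqref{eq:power} gives polynomials $f_1,\ldots,f_e$ of degree at most $e$ with $X^j=f_j(Y)$ on the first bundle. Each $f_1f_j-f_{j+1}$ has more than $2e$ roots and therefore vanishes. Thus $f_e=f_1^e$, which forces $f_1(Y)=aY+b$. Now \eqref{eq:power} gives $(aY+b-X')^e=(Y-Y')^e$ identically in $Y$, so $a^e=1$ and $X'=aY'+b$. Both bundles belong to $X-aY-b$.

(b) Let the copy have center $c$ and direction $\bv$. Then $\phi(c+t\bv)^e=t^e$ for more than $e$ residues $t$, hence identically. So $\phi(c)=0$ and $\bv$ is live.

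(c) Let $\bv$ be live for both phases, and scale both to have slope $1$ in this direction. Their difference is constant along $\bv$ and is nonzero modulo some prime $q\mid n$. The lines on which it vanishes lie in one residue class modulo $q$. Since $q>m$, there are $O(n/m)$ such lines in the square, each with $O(1)$ copies.
\end{proof}

The lattice $\Lambda_\phi=\{x:\xi\cdot x=0\}$ of a phase has index $n$. Call $\phi$ \emph{mixing} if $\Lambda_\phi$ has no nonzero vector of norm at most $M$. Call it \emph{stacked} if it is $x_1-\omega$ or $x_2-\omega$ for some $\omega$. For a set $U$, let $U^+$ be its $20\eta^2n$-neighborhood, with area $|U^+|$.

\begin{lemma}\label{lem:mixing}
If $\phi$ is mixing, then $\Lambda_\phi$ has a fundamental domain of diameter at most $4\eta^2n$. In particular, a coset of $\Lambda_\phi$ has at most $|U^+|/n$ points in any set $U$. If $\phi$ is not mixing and has at least three live directions, then it is stacked.
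\end{lemma}

\begin{proof}
The Euclidean lengths of a reduced basis have product at most $2n$. In the mixing case both exceed $M$, so both are at most $2n/M$.

Otherwise $\Lambda_\phi$ contains a nonzero $(a,b)$ of norm at most $M$. We may take it primitive, because the prime factors of $n$ exceed $M$. Then $\xi$ is a multiple of $(b,-a)$. By (W1), three of $|a|,|b|,|a+b|,|a-b|$ are equal and nonzero. This forces $ab=0$.
\end{proof}

\section{From local to global}\label{sec:peierls}

The following proposition reduces the upper bound for a residue word to an estimate inside one phase. Its proof is an argument of Peierls type \cite{Peierls}: every departure from the expected structure wastes a definite area, and this waste pays for all error terms.

\begin{proposition}\label{prop:peierls}
Let $w$ be a residue word and let $0\leq\rho\leq\eta$. Suppose that for each mixing phase $\phi$ there are integers $p_\bv$, with $|p_\bv|\leq0.34n$, having the following property. Call $c+p_\bv\bv$ the \emph{reference point} of a copy with center $c$ and direction $\bv$. Then, in any grid of shape $(\Zmod N)^2$ with $n\mid N$ and for any set $U$ of cells,
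\begin{equation}\label{eq:one-phase}
\#\{\text{copies belonging to $\phi$ with reference point in }U\}\leq(3+\rho)|U^+|/n.
\end{equation}
Under this hypothesis,
\[C_2(w)\leq\max\left(\frac3{2k},\frac{3+\rho}n\right).\]
If a grid has concentration $(3+\rho)/n>3/(2k)$, then all its copies belong to one mixing phase.
\end{proposition}

\subsection{Boxes}

Divide the plane into \emph{boxes} of side $L=\lfloor\eta n\rfloor$, and group these into \emph{districts}, squares of side $L\lceil n/L\rceil$. Enlarge the grid so that it is square, with side a large multiple of $2n$ and of the side of a district.

The \emph{body} of a copy consists of its positions $|t|\leq k-10L$; the rest are its \emph{tips}. A copy \emph{visits} a box if its body contains a cell of the box. By (W3), each line carries at most one visitor of a given box.

Sort copies into six \emph{families} by direction and, for the diagonal directions, by the parity of $x_1+x_2$ on their cells. Two families \emph{cross} if their lines are nonparallel and share cells. Any two visitors of one box from crossing families meet. A family is \emph{dense} in a box if at least $\delta n$ of its copies visit it. A box is \emph{rich} if it has dense families in at least three directions, and \emph{poor} otherwise.

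A box is a \emph{junction} for a family $\cF$ if it is rich, or if $\cF$ is dense in it and crosses another dense family. By Lemma~\ref{lem:rigid}, a junction has a well-defined phase, to which all its visitors from $\cF$ belong. In a rich box, one of the dense families has an axis direction and so crosses every nonparallel family. Hence all visitors of a rich box belong to the same phase, which is mixing or stacked by Lemma~\ref{lem:mixing}.

We call a rich box \emph{heavy} in the following two cases. All other boxes are \emph{light}.
\begin{itemize}
\item Its phase $\phi$ is mixing, and it contains the reference points of more than $2.9L^2/n$ copies belonging to $\phi$. Each direction supplies at most $(1+O(\eta))L^2/n$ of these, so three directions each supply at least $0.4L^2/n$. Thus the box has bundles in three directions, each from a single family and extending at least $0.15n$ on both sides.
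\item Its phase is stacked, and its visitors cover its cells at least $2.9L^2$ times in total. All visitors then run from one side to the other of a horizontal or vertical closed \emph{strip} of width $2k$. Each of the three live directions covers at least $0.9L^2$ cells. Thus the box has a bundle in each of the five families not parallel to the strip.
\end{itemize}

Put $\kappa=10^{-4}$. A district is \emph{calm} if every square of side $\kappa n$ within distance $100n$ of it contains a heavy box.

\begin{lemma}\label{lem:calm}
Within distance $10n$ of a calm district, one of the following holds.
\begin{enumerate}[label={(\roman*)}]
\item All copies belong to one mixing phase, which is the phase of every junction.
\item No cell lies on copies in all four directions, and no junction has a mixing phase.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be a heavy box within $40n$ of the district, with stacked phase $\phi$ and strip $S$, say vertical. The \emph{depth} of a point of $S$ is its distance from the boundary. We first show that $\phi$ fills the strip.

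Let $B'$ be a heavy box whose center is displaced from that of $B$ by $(x,y)$, where $|y|\leq x\leq0.05n$. Suppose the point displaced by $(x+|y|,0)$ has depth at least $10L$. If $B'$ has a bundle running at least $0.15n$ up, down, or left, then this bundle crosses a diagonal bundle of $B$, near $(x,x)$, $(x,-x)$, or $(|y|,y)$ respectively. Otherwise $B'$ has a vertical strip, and its bundles run far to the right. One of its diagonal bundles then crosses the horizontal bundle of $B$ near $(x+|y|,0)$. In each case $B'$ has phase $\phi$ by Lemma~\ref{lem:rigid}.

By calmness, such steps and their mirror images lead from $B$ to the middle line of $S$, zigzag along that line, and then go out horizontally to any heavy box of depth at least $0.01n$. So all heavy boxes of this depth within $60n$ of the district have phase $\phi$. For copies within $50n$ of the district, Lemma~\ref{lem:rigid}(b) now gives two facts.
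\begin{enumerate}[label={(\arabic*)}]
\item A copy with a cell of depth at least $0.02n$ belongs to $\phi$, and so runs across $S$. Indeed, move that cell at most $10\kappa n$ along the copy to get it away from the ends, and use a bundle of a heavy box within $\kappa n$ of it.
\item No vertical copy meets $S$. Otherwise the horizontal bundle of a heavy box near the middle line would put it in $\phi$, for which $\bv_2$ is not live.
\end{enumerate}

Suppose some heavy box $B_1$ within $30n$ of the district has a mixing phase. Let $B_2$ be a heavy box within $0.01n$ of $B_1$. If $B_2$ were stacked, some bundle of $B_1$ would reach depth $0.1n$ in its strip, contradicting (1) and Lemma~\ref{lem:rigid}(c). So $B_2$ is mixing. One of its bundles crosses an axis bundle of $B_1$, so the two phases agree. By calmness, this phase spreads to all heavy boxes within $30n$. Every copy within $20n$ meets a bundle of a heavy box near its center, and (i) follows.

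Suppose instead that all heavy boxes within $30n$ are stacked. Their strips are parallel, since a heavy box at the crossing of two middle lines would have two phases. Say they are vertical. The center of a nonvertical copy within $20n$ lies within $\kappa n$ of a strip, so by (1) the copy runs across that strip and belongs to its phase. By (2) it meets no vertical copy. Finally, a junction has a nonvertical bundle belonging to its phase, and each member also belongs to one of $O(\eta^{-2})$ stacked phases. Since $\eta^{-2}n/m$ is much less than $\delta n$, Lemma~\ref{lem:rigid}(c) shows that the junction's phase is one of these. This is (ii).
\end{proof}

\subsection{Distributing mass}

\begin{proof}[Proof of Proposition~\ref{prop:peierls}]
Let $V_\phi$ be the union of the calm districts of type (i) with phase $\phi$, and let $V=\bigcup V_\phi$. Let $W$ be the union of those of type (ii), and let $Z$ be the rest. Calm districts within $5n$ of each other have the same type and, in type (i), the same phase. Each district of $Z$ is within $100n$ of a $\kappa n$-square containing no heavy box, and that square lies in $Z$. Therefore
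\begin{equation}\label{eq:light}
\text{the light boxes in $Z$ have total area at least }\gamma|Z|,
\end{equation}
where $\gamma>0$ is absolute and independent of $\eta$.

From now on, count every box of $V_\phi$ as a junction of phase $\phi$ for every family. Give each copy mass $2k$. If a copy visits a mixing junction for its family, \emph{anchor} it to the phase of one such junction, and place all its mass at its reference point. Otherwise place mass $1$ at each position $-k\leq t<k$. By (W3), unanchored copies put at most $1$ on each cell per direction.

\smallskip\noindent\emph{The calm districts.} No anchored copy meets $W$, so $W$ receives mass at most $3|W|$. Every copy visiting $V_\phi$ is anchored to $\phi$. The remaining mass in $V$ comes from tips of copies meeting $Z$. There are $O(|Z|/n)$ such copies, so their tips carry $O(\eta|Z|)$. Since $V_\phi$ borders only on $Z$, summing \eqref{eq:one-phase} over $\phi$ shows that $V$ receives at most
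\[\frac{2k}n(3+\rho)|V|+O(\eta|Z|).\]

\smallskip\noindent\emph{Negligible mass in $Z$.} We discard the mass placed in $Z$ by tips, and by copies of three kinds:
\begin{itemize}
\item those on a diagonal line through the corners of the boxes;
\item those visiting a poor box of $Z$ in which their family is not dense;
\item those visiting junctions of two different phases for their family.
\end{itemize}
Per district there are $O(n/L)$, $O(\eta^{-2}\delta n)$, and $O(\eta^{-4}n/m)$ such copies, the last by Lemma~\ref{lem:rigid}(c). So we discard $O(\eta|Z|)$ in all. The remaining visitors of a junction from the family in question are either all anchored to its phase or all unanchored.

\smallskip\noindent\emph{Rich boxes in $Z$.} A rich box receives at most $(3+O(\eta))L^2$. This follows from \eqref{eq:one-phase} in the mixing case, and from having three live directions in the stacked case. A light rich box receives at most $2.9L^2$ by definition.

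\smallskip\noindent\emph{Poor boxes in $Z$.} Fix a family $\cF$. The lines in its direction through the corners of the boxes cut the plane into \emph{tubes}. The boxes cut each tube into a sequence of square or triangular \emph{pieces}. Let $|\Pi|$ count the cells of a piece $\Pi$ on lines of $\cF$. Unanchored copies from $\cF$ put mass at most $|\Pi|$ on $\Pi$. Those anchored to a single phase put at most
\begin{equation}\label{eq:piece}
|\Pi|+O(\eta L^2).
\end{equation}
This follows from the fundamental domain in Lemma~\ref{lem:mixing}; for a diagonal family we use the even sublattice of $\Lambda_\phi$, which has index $2n$ in $\ZZ^2$ because $n$ is odd. In particular, \eqref{eq:piece} bounds the mass from $\cF$ on any piece of a junction.

Call a piece \emph{open} if its box lies in $Z$ and is not a junction for $\cF$, but $\cF$ is dense in it. Consider a maximal run $I$ of consecutive open pieces in a tube. We claim that $\cF$ puts mass at most $2.9|I|$ on $I$, plus $O(\eta L^2)$ per piece.

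A remaining copy whose body leaves $I$ visits the next box in the tube, which must be a junction or lie in $W$. So the copies leaving by a given end are all unanchored or all anchored to one phase. Also, every anchored copy with mass in $I$ must leave $I$ to reach a junction. There are two cases.
\begin{itemize}
\item Some line of the tube has fewer than $0.9n$ cells in $I$. Then no body fits inside $I$. Applying \eqref{eq:piece} once for each end bounds the mass by $2|I|$ plus the error.
\item Every line has at least $0.9n$ cells in $I$. Consider a line with $\ell$ such cells. At most two anchored copies on it put mass in $I$, one for each end. Each has mass at most $n$ and occupies at least $0.15n$ cells of $I$. The line therefore carries at most $\ell+1.7n\leq2.9\ell$.
\end{itemize}
This proves the claim. (A run that closes up around the torus has no anchored copies.)

Now consider a cell of a poor box. At most two dense families have lines through it. If there are two, they cross, so the box is a junction for both. Thus the bounds above add up to at most $2.9+O(\eta)$ per cell of the poor boxes.

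\smallskip
Combining these estimates with \eqref{eq:light} gives
\[2k\ct(w,\Gamma)\leq3|W|+\frac{2k}n(3+\rho)|V|+\big(3-0.1\gamma+O(\eta)\big)|Z|.\]
As $\eta$ is small, the coefficient of $|Z|$ is less than $3$, which proves the bound. In the stated case of equality, $W$ and $Z$ are empty, so the torus is a single $V_\phi$.
\end{proof}

\section{Signed patterns}\label{sec:pattern}

A \emph{pattern} is a function $P\colon\ZZ^2\to\{-1,0,1\}$ with finite support $F=F_+\sqcup F_-$, split according to sign. Periodic functions $a,b\colon\ZZ^2\to\{-1,0,1\}$ form a \emph{compatible pair} if
\[a(x)\,b(x+f)\,P(f)\geq0\quad\text{for all }x,f.\]
The \emph{value} of the pair is the sum of the densities of the two supports. In our application, $a$ and $b$ record the orientations of copies in the two diagonal directions, with $0$ for a missing copy.

The marks realizing $P$ will unavoidably impose extra constraints, which look like dilates of $P$ by $0$, $\pm2$, and $\pm3$. The next definition ensures that they do no harm. Given $R_1,R_2$, write $R=R_1R_2$ and $\bR p=(R_1p_1,R_2p_2)$. In this section, $\equiv$ means congruence modulo $\bR\ZZ^2$. Given a partition $F_-=F_2\sqcup F_3$, define functions $P_s\colon F\to\{\pm1\}$ by taking $P_0=1$ and $P_1=P$, and letting $P_s=-1$ exactly on $F_s$ for $s=2,3$. A set $X\subset\ZZ^2$ is \emph{clean} if, whenever
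\[x+\eps sf\equiv x'+\eps's'f',\qquad x,x'\in X,\quad\eps,\eps'=\pm1,\quad P_s(f)\neq P_{s'}(f'),\]
we have $s=s'=1$, $\eps=\eps'$, and $x+\eps f\neq x'+\eps f'$.

\begin{proposition}\label{prop:pattern}
From a potential $\Phi$ one can compute positive integers $\nu,R_0$ and a positive half-integer $A$ with $\gcd(2A,6)=1$ as follows. Given $R_1,R_2\geq R_0$ coprime to $6$, one can compute a pattern $P$ with $P(0)=1$ and a partition $F_-=F_2\sqcup F_3$ such that
\[\rho:=\big(A+\nu\beta(\Phi)\big)/R\]
is positive and has these properties.
\begin{enumerate}
\item A compatible pair supported in a periodic set $Y$ has value at most $(1+\rho)\dens(Y+F-F)$. If some pair has value $1+\rho$, then $\Phi$ has a periodic maximizer.
\item There are clean periodic sets with densities arbitrarily close to $\rho$. If $\Phi$ has a periodic maximizer, one of them has density $\rho$.
\end{enumerate}
\end{proposition}

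\subsection{From potentials to forbidden differences}

We first pass to independent sets. Let $K=1+\max|\Phi|$. For each translate of $D$ and each filling $\pi$ of it by symbols, take $\Phi(\pi)+K$ vertices. Join two vertices if their fillings disagree somewhere. Every periodic independent set extends to the one given by a full periodic configuration.

Group the sites into squares of $\nu$ sites each, with side greater than the diameter of $D$. We obtain a translation-invariant graph with vertices $(p,i)$, where $p\in\ZZ^2$ and $i$ is one of finitely many \emph{types}. Adjacent vertices have distinct types and satisfy $\|p-p'\|\leq1$. Add three new types forming the paths $(p,i_1)\sim(p,i_2)\sim(p,i_3)\sim(p+\bv_1,i_1)$, and call the result $\cG$. Measured in vertices per point $p$, the supremum density of a periodic independent set in $\cG$ is
\[\alpha=\nu\big(\beta(\Phi)+K\big)+3/2>0.\]
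It is attained exactly when $\Phi$ has a periodic maximizer.

Finally add $r_0\in\{2,3\}$ isolated types to get a graph $\cG'$, choosing $r_0$ so that $A=\nu K+3/2+r_0$ has $3\nmid2A$. Then $\rho=(\alpha+r_0)/R$.

We encode types by the elements of a Sidon set, a standard device in tiling reductions. Number the types of $\cG'$ by $1,\ldots,T$, and put
\[c_i=(10^i,0),\qquad\cC=\{c_1,\ldots,c_T\},\qquad\cD=\cC-\cC.\]
Represent $(p,i)$ by the point $\bR p+c_i$. Let $E$ be the set of differences of points representing equal or nonadjacent vertices. It is symmetric and contains $\bR\ZZ^2$. We take $R_0$ so large that every congruence below between small combinations of fixed points is an equality.

Divide $\ZZ^2$ into $R_1\times R_2$ \emph{blocks}, indexed by $\ZZ^2$. Call $X$ \emph{admissible} if any two of its points, in blocks at distance at most $5$, differ by an element of $E$.

\begin{lemma}\label{lem:admissible}
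A periodic admissible set $X$ has density at most $\rho$. If equality holds, then $\Phi$ has a periodic maximizer.
\end{lemma}

\begin{proof}
Comparing decimal digits shows that nonzero elements $c_i-c_j$ and $c_{i'}-c_{j'}$ of $\cD$ differ by an element of $\cD$ only if $i=i'$ or $j=j'$. Hence a set of residues whose differences all lie in $\cD$ is contained in a \emph{frame} $x_0+\eps\cC$ with $\eps=\pm1$. Comparing digits also shows that distinct frames share at most two residues. So each block with at least three points of $X$ has a unique frame, and two such blocks at distance at most $5$ have the same frame.

Let $U$ be the set of blocks with a given frame, and let $U^{(j)}$ be its $j$-neighborhood. Take $x_0$ in block $0$. A point $x_0+\bR p+\eps c_i$ of $X$ in these blocks gives a vertex $(\eps p,i)$ with $p\in U^{(1)}$. By admissibility, those vertices which lie in $\cG$ form an independent set $I_U$.

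Take a nearly optimal periodic independent set of $\cG$, translate it at random, delete its vertices over $\eps U^{(2)}$, and add $I_U$. The result is independent, so its expected density is at most $\alpha$. Therefore $I_U$ has density at most $\alpha\dens U^{(2)}$.

The sets $U^{(2)}$ for different frames are at distance at least $2$ from each other. Every block has at most $r_0$ points not counted in any $I_U$. Summing gives $R\dens X\leq\alpha+r_0$. Equality requires the sets $U^{(2)}$ to cover $\ZZ^2$, so there is just one frame, and its set $I_U$ has density $\alpha$.
\end{proof}

\subsection{The pattern}

Choose $J$ large in terms of $T$, and then $R_0$ large in terms of $J$; the thresholds in the proof below are all computable. Let $g_j=(10^{(T+4)(j+1)},0)$ and put
\[G=\{g_0,g_0+\bv_1,g_0+\bv_2\},\qquad F_2=G\cup\{g_1,\ldots,g_J\},\qquad F_3=\{g_{J+1},\ldots,g_{2J}\}.\]
Let $F_-=F_2\cup F_3$, and consider the congruences
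\begin{equation}\label{eq:blocked}
sf\equiv s'g+y,\qquad y\in\cD,\quad g\in F_r\ (r=2,3),\quad s\in\{1,2,3\},\quad s'\in\{\pm1,\pm r\}.
\end{equation}
Call $f$ \emph{blocked} if $f\in F_-+E$, or if \eqref{eq:blocked} holds with $(s,s')\neq(1,1)$. In the first case \eqref{eq:blocked} holds with $(s,s')=(1,1)$. Let $F_+$ consist of the unblocked $f$ with $|f_1|\leq10R_1$ and $|f_2|\leq10R_2$. It contains $0$ and is disjoint from $F_-$.

\begin{proof}[Proof of Proposition~\ref{prop:pattern}]
For (b), we show that the set $X$ representing any independent set of $\cG'$ is clean. In the definition, suppose $P_s(f)=1$ and $P_{s'}(f')=-1$. Then $f'\in F_r$ and $s'\in\{1,r\}$ for some $r$, and $sf\equiv\eps\eps's'f'+y$ with $y\in\cD$. The rapid growth of the $g_j$ rules out $s=0$. If $f\in F_-$, it forces $f\in F_r$ and $s=s'$, contradicting $P_s(f)=1$. So $f$ is unblocked. Hence $s=s'=1$, $\eps=\eps'$, and $f-f'\notin E$. Since $x-x'\in E$, the set $X$ is clean.

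For (a), let $(a,b)$ be compatible. For $g\in G$, call $x$ a \emph{$g$-double} if $a(x)$ and $b(x+g)$ are both nonzero, and a \emph{$g$-hole} if both are zero. For each $g$,
\begin{equation}\label{eq:value}
\text{value}=1+\dens\{g\text{-doubles}\}-\dens\{g\text{-holes}\}.
\end{equation}

\smallskip\noindent\emph{Step 1: each block has $O_T(1)$ doubles, uniformly in $J$.} Let $x$ and $x+z$ be $g$-doubles in one block with $a(x)=a(x+z)$. Then $b(x+z+g)=-a(x)$, so $g+z$ is blocked. By symmetry $g-z$ is blocked. Multiply the two instances of \eqref{eq:blocked} by the respective values of $6/s$ and add. We obtain
\[12g=s_1g'+s_2g''+y,\qquad g',g''\in F_-,\quad0<|s_1|,|s_2|\leq18,\quad\|y\|\leq12\cdot10^T.\]
If $g'\notin G$, the first two terms on the right must cancel, which is impossible. So $g'\in G$, and $z$ lies in one of $O_T(1)$ residue classes.

\smallskip\noindent\emph{Step 2: the structure away from holes.} Let $K_1=O_T(1)$ bound the number of doubles in a block, counting all three $g$. Call a block \emph{noisy} if the $41\times41$ array of blocks centered on it contains more than $41^2K_1$ holes, again counting all three $g$. Call it \emph{quiet} otherwise. By double counting, doubles in noisy blocks are no more frequent than holes.

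The array around a quiet block has at most $K_2=O_T(1)$ sites which are doubles or holes. The indicator of $b(x+g_0)\neq0$ is constant along each row and each column of the array avoiding these sites. It is therefore constant on their union, which misses at most $K_2^2$ sites. So one of $a(x)$ and $b(x+g_0)$ is nonzero at all but $K_2^2$ sites of the array.

\smallskip\noindent\emph{Step 3: the $g$-doubles in quiet blocks form an admissible set.} Suppose two of them, $x$ and $x'$, lie in blocks at distance at most $5$, and $z=x-x'\notin E$. We claim that $P(f)P(f+z)$ takes each of the values $\pm1$ for more than $K_2^2$ points $f$ of block $0$.

For the value $1$, note that blocked points occupy only $O_T(J)$ residue classes. For the value $-1$, we try $f=g_j$ with $j\geq1$. Call $j$ \emph{exceptional} if $g_j+z$ satisfies an instance $s(g_j+z)\equiv s'g'+y$ of \eqref{eq:blocked} with $(s',g')\neq(s,g_j)$. Fix $(s,s',y)$, so that $j$ determines $g'$. If $j_1\neq j_2$ are both exceptional for this triple, then
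\[s(g_{j_1}-g_{j_2})=s'(g'_1-g'_2),\]
which forces $g_1'=g_{j_2}$. So each triple has at most two exceptional indices, and there are at most $36|\cD|$ in all.

If $g_j\in F_r$, the index $j$ is not exceptional, and $g_j+z$ is blocked, then $rz$ is congruent to an element of $\cD$, because $z\notin E$. This cannot happen for both $r=2$ and $r=3$. Indeed, $2z\equiv y$ and $3z\equiv y'$ give $3y=2y'$, so $y=y'=0$ by comparing digits, and then $z\in\bR\ZZ^2\subset E$. Thus at least $J-36|\cD|>K_2^2$ indices have $g_j+z\in F_+$, proving the claim.

If $b$ is the almost nowhere zero function from Step 2, we can find $f$ of both kinds with $b(x+f)\neq0$. Each gives $a(x)a(x')=P(f)P(f+z)$, a contradiction. Otherwise we find $f$ of both kinds with $a(x'+g-f)\neq0$. Each gives $b(x+g)b(x'+g)=P(f)P(f+z)$, again a contradiction.

\smallskip
Average \eqref{eq:value} over $g\in G$. By Steps 2 and 3 and Lemma~\ref{lem:admissible}, the value is at most $1+\rho$, with equality only if $\Phi$ has a periodic maximizer.

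Finally suppose $(a,b)$ is supported in $Y$, and let $\tau\leq1+\rho$ be the supremum of all values. Translate a nearly optimal pair at random, set it to zero on $Y+F-F$, and add $(a,b)$. The sum is compatible because $0\in F$. Taking expectations bounds the value of $(a,b)$ by $\tau\dens(Y+F-F)$.
\end{proof}

\section{Constructing the word}\label{sec:word}

Fix $\Phi$, and take $A,\nu,R_0$ from Proposition~\ref{prop:pattern}. Increase $R_0$ so that $A+\nu\max|\Phi|\leq\eta R_0^2$. Every object chosen below is specified by finitely many checkable conditions. Once we know it exists, an algorithm can find it by search.

\subsection{The modulus}

The first prime is chosen so that stacking ties exactly with the intended grids when $\beta(\Phi)=0$. The argument is the usual proof of the Kummer--Mills theorem on prescribed character values \cite{Mills}, with one extra congruence.

\begin{lemma}\label{lem:prime}
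There are coprime integers $R_1,R_2\geq R_0$, both coprime to $6$, such that $q_0=6R+2A$ is a prime congruent to $1$ modulo $m$ with the following properties. The numbers $1,\ldots,2M$ lie in distinct cosets of the $m$th powers modulo $q_0$. For some $h_0$, all of $h_0$ and $(1\pm h_0)/2$ are nonzero $m$th powers modulo $q_0$.
\end{lemma}

\begin{proof}
Assign an $m$th root of unity to each prime $p\leq2M$ so that the multiplicative extension is injective on $1,\ldots,2M$. A random assignment works with positive probability, since $m>2M^2$.

Choose a prime $R_1>\max(R_0,2A,m)$ with $R_1\not\equiv1\pmod m$. Over $\QQ(\zeta_m)$, the fields generated by the $\sqrt[m]p$ are independent extensions of degree $m$, as the primes $p$ are unramified. The field generated by $\zeta_{36R_1^2}$ has Galois group $(\Zmod{36R_1^2})^\times$, of order prime to $m$. The Chebotarev density theorem therefore gives arbitrarily large primes $q_0\equiv1\pmod m$ having the assigned $m$th power residue symbols and satisfying $q_0\equiv2A+6R_1\pmod{36R_1^2}$. Then $R_2=(q_0-2A)/(6R_1)$ is congruent to $1$ modulo $6R_1$.

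By Brauer's theorem \cite{Brauer}, any $m$-coloring of a long enough initial interval of positive integers has a monochromatic set $\{y,x-y,x,x+y\}$. Color by cosets and take $h_0=(x-y)/(x+y)$.
\end{proof}

Fix these numbers and the resulting $P$ and $\rho$, noting that $\rho\leq\eta$. Let $\theta\colon\ZZ^2\to\Zmod R$ be a surjective homomorphism with kernel $\bR\ZZ^2$.

Next take distinct primes $q_1,q_2,q_3$, much larger than everything so far. We require them to split completely in the field generated by $\zeta_{16m}$ and the $m$th roots of the nonzero numbers $1\pm\zeta$ with $\zeta^{16}=1$. Put
\[n'=q_1q_2q_3,\qquad n=q_0n',\qquad k=3Rn'.\]
Then
\begin{equation}\label{eq:tie}
n-2k=2An'\leq\eta n\qquad\text{and}\qquad\frac{3+\rho}n=\frac3{2k}+\frac{\nu}{Rn}\beta(\Phi).
\end{equation}
Choose $h\equiv h_0\pmod{q_0}$ with multiplicative orders $4$, $8$, and $16$ modulo $q_1$, $q_2$, and $q_3$. Then $h$ and $(1\pm h)/2$ lie in $H$. The intended phase is
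\[\phi_*(x)=\frac{1+h}2x_1+\frac{1-h}2x_2.\]
Its slopes $h_\bv$ in the directions $\bv_1,\ldots,\bv_4$ are $(1+h)/2$, $(1-h)/2$, $1$, and $h$.

\subsection{The marks}

\begin{lemma}\label{lem:marks}
If $q_1,q_2,q_3$ are large enough, there are affine functions $t_j\colon\ZZ^2\to q_0\ZZ$, indexed by $j\in\Zmod{16}$, with the following properties.
\begin{enumerate}
\item $t_{j+1}\equiv ht_j\pmod n$.
\item Modulo $R$, the functions $t_0,t_2,t_4$ equal $\theta,2\theta,-3\theta$, and the others vanish.
\item The numbers $\pm t_j(f)$ with $f\in F$, called \emph{marks}, are distinct and at most $\eta^2n$ in absolute value. The mark $t_0(0)$ is coprime to $n'$, and $f\mapsto(t_0(f),t_1(f))$ is injective on $\ZZ^2$.
\item If $t$ is a mark and $\bv\neq\bv'$ are not both diagonal, then $th_\bv/h_{\bv'}$ is not congruent modulo $n$ to any integer in $[-k,k]$.
\end{enumerate}
\end{lemma}

\begin{proof}
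Here $o(n)$ refers to the limit $\min(q_1,q_2,q_3)\to\infty$, with $q_0$ and $F$ fixed. Let $\mathcal Z$ be the lattice of integer sequences $(y_j)_{j\in\Zmod{16}}$ whose even-indexed terms and odd-indexed terms each sum to zero. It has rank $14$. Let $\mathcal Y$ be the sublattice on which $q_0\mid y_j$ and $y_{j+1}\equiv hy_j\pmod n$ for all $j$.

We first find short vectors in $\mathcal Y$. Let $s\in\{1,2,3\}$ and $e=2^s$. Minkowski's theorem gives a nonzero integer vector $(z_0,\ldots,z_{e-1})$ of norm at most $q_s^{1-1/e}$ with $z_j\equiv h^jz_0\pmod{q_s}$. Necessarily $q_s\nmid z_0$. Extend it by $z_{j+e}=-z_j$ and multiply by $n/q_s$. Since $h^e\equiv-1\pmod{q_s}$, the result lies in $\mathcal Y$. Its first $e$ shifts are independent, because $X^e+1$ is irreducible over $\QQ$. The three polynomials $X^e+1$ are coprime, so we obtain $14$ independent vectors of norm $o(n)$.

Since $\mathcal Y$ contains $n\mathcal Z$, it surjects onto $\mathcal Z/8R\mathcal Z$. Using the short vectors, each class has a representative in $\mathcal Y$ of norm $o(n)$. We choose three such representatives and set
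\[y(f)=y^{(0)}+f_1y^{(1)}+f_2y^{(2)},\qquad t_j(f)=\frac{y_j(f)-y_{j+2}(f)}4.\]
Modulo $8$, take $y^{(1)}$ and $y^{(2)}$ to be zero and $y^{(0)}$ to be $(0,1,0,5)$ repeated four times. This is allowed because $4(1+5)\equiv0\pmod8$, which is the reason for using period $16$. The $t_j$ are then integers satisfying (a), and both $y_j(f)$ and $t_j(f)$ have the parity of $j$. As $R$ is odd, the map $y\mapsto(y_j-y_{j+2})_j$ is injective, hence bijective, on $\mathcal Z/R\mathcal Z$. So we can choose the classes modulo $R$ to satisfy (b).

The size bound in (c) is clear. Each other condition in (c) asks that a nonzero polynomial of degree at most two in $y^{(0)},y^{(1)},y^{(2)}$ not vanish, over $\QQ$ or over $\FF_{q_s}$. For the latter, $t_0(0)\equiv(1-h^2)y^{(0)}_0/4$, and this form is nonzero modulo $q_s$ on one of the short vectors. Add to each $y^{(i)}$ a random combination of the short vectors, multiplied by $8R$, with coefficients from an interval whose length is large in terms of $|F|$. All the conditions then hold with positive probability, and the norms remain $o(n)$.

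For (d), we have the following congruences modulo $n$:
\[\frac{1\pm h}2\,t_j\equiv\frac{t_j\pm t_{j+1}}2,\qquad\frac2{1\pm h}\,t_j\equiv\frac{y_j\mp y_{j+1}}2,\qquad\frac{1\mp h}{1\pm h}\,t_j\equiv\frac{y_j\mp y_{j+1}-2t_j}2.\]
Multiplication by $h^{\pm1}$ only shifts $j$, so these cover all the ratios in question. Each numerator on the right is odd and of size $o(n)$. Each residue is therefore $n/2+o(n)$, whereas $k=n/2-An/q_0$.
\end{proof}

\begin{construction}\label{constr:word}
For $f\in F$, let $\sigma_j(f)=-1$ if $f\in F_2$ and $j\in\{1,2\}$, or if $f\in F_3$ and $j\in\{1,2,3,4\}$. Otherwise let $\sigma_j(f)=1$. Define an odd function $\mu$, vanishing off the marks, by
\[\mu(\pm t_j(0))=\pm2,\qquad\mu(\pm t_j(f))=\pm\sigma_j(f)\quad(f\in F,\ f\neq0).\]
Our word is given by $w_t=(u(t),\mu(t))$ for $|t|\leq k$.
\end{construction}

Each of the four coordinates of $u$ takes at most $m+1$ values. After renaming letters, $w$ is a word over a fixed alphabet of size $5(m+1)^4$.

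\begin{lemma}\label{lem:word}
The word $w$ is a residue word, and $C_1(w)=1/(2k)$.
\end{lemma}

\begin{proof}
Properties (W1) and (W2) hold by construction. Since $\mu$ is odd and nonzero, two copies on a line cannot share a center. Suppose their centers are at distance $0<\Delta<2k$. Then $u(t)=u(t-\Delta)$ for $\Delta-k\leq t\leq k$. Taking $t=k$ gives $n'\mid\Delta$. The overlap therefore has length at least $n'$ and includes a multiple of $q_0$, which gives $q_0\mid\Delta$. So $n\mid\Delta$, a contradiction. This proves (W3) and $C_1(w)\leq1/(2k)$. As $w_{-k}=w_k$, repeating $w_{-k}\cdots w_{k-1}$ attains the bound.
\end{proof}

\subsection{Lower bound}

\begin{lemma}\label{lem:lower}
For each clean periodic set $X$, some grid has concentration at least $(3+\dens X)/n$.
\end{lemma}

\begin{proof}
Let $\Lambda=\Lambda_{\phi_*}$, and define
\[\psi_j(f)=t_j(f)\bv_4-t_{j+1}(f)\bv_3\in\Lambda,\qquad\psi(f)=\psi_0(f)-\psi_0(0).\]
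The map $\psi$ is linear and injective. The homomorphism $\Theta(x)=(x_1-x_2)/2\bmod R$ satisfies $\Theta\circ\psi_j=t_j$ modulo $R$, and $\Theta\circ\psi=\theta$. Since $\theta$ is onto, we can choose a set $\mathcal Q$ of representatives for the finite group $\Lambda/\psi(\ZZ^2)$ inside $\ker\Theta$.

We place copies in directions $\bv_1,\bv_2,\bv_3$ at all centers in $\Lambda$. We place copies in direction $\bv_4$ at all centers in $\mathcal Q+\psi(X)$, a set of density $(\dens X)/n$. All have orientation $1$, except the $\bv_3$-copies, whose orientations we now choose.

Parallel copies are disjoint, and all copies through a cell $x$ give it the $u$-value $u(\phi_*(x))$. By Lemma~\ref{lem:marks}(d), a marked cell lies on a second copy only if both copies are diagonal. In that case position $t$ in direction $\bv_4$ is position $ht$ in direction $\bv_3$, and the values of $|\mu|$ agree. The signs agree provided that, for each $\bv_4$-copy with center $c$,
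\begin{equation}\label{eq:demand}
\text{the $\bv_3$-copies centered at $c\pm\psi_j(f)$ have orientation }\sigma_j(f)\sigma_{j+1}(f).
\end{equation}
This product equals $P_1(f),P_2(f),P_3(f)$ for $j=0,2,4$, and $P_0(f)$ for all other $j$.

Suppose two of these demands conflict, say at
\[o+\psi(x)+\eps\psi_j(f)=o'+\psi(x')+\eps'\psi_{j'}(f'),\qquad o,o'\in\mathcal Q,\quad x,x'\in X.\]
Apply $\Theta$ and Lemma~\ref{lem:marks}(b). Since $X$ is clean, $j=j'=0$, $\eps=\eps'$, and $x+\eps f\neq x'+\eps f'$. But the equation now reads $o+\psi(x+\eps f)=o'+\psi(x'+\eps f')$, which is impossible.

So we can meet all demands \eqref{eq:demand}, using orientation $1$ where there is none. Filling the unused cells with $w_k$ gives a periodic grid.
\end{proof}

\subsection{Upper bound}

\begin{lemma}\label{lem:upper}
The word $w$ satisfies the hypothesis of Proposition~\ref{prop:peierls}. If a grid has concentration $(3+\rho)/n$ and all its copies belong to one mixing phase, then $\Phi$ has a periodic maximizer.
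\end{lemma}

\begin{proof}
Let $\phi$ be mixing, and consider only copies belonging to $\phi$. Take $p_\bv=0$ unless stated otherwise. By Lemma~\ref{lem:mixing}, each direction contributes at most $|U^+|/n$ to \eqref{eq:one-phase}. So we may assume that all four directions are live. Scale $\phi$ to have slopes $(1+h')/2$, $(1-h')/2$, $1$, and $h'$. Let $t=t_0(0)$, and represent residues modulo $n$ in $[-n/2,n/2]$.

Suppose first that $h't$ is not one of the marks $\pm t_j(0)$. If $|h't|\leq n/3$, put $\bv=\bv_4$ and $p=h't$. Otherwise put $\bv=\bv_1$ and $p=(1+h')t/2$; then $0.16n\leq|p|\leq0.34n$. In both cases $|\mu(p)|\neq2=|\mu(t)|$. Set $p_\bv=t$ and $p_{\bv_3}=p$. The reference points for these two directions lie in the same coset $\phi^{-1}(p)$. No cell can serve for both directions, whatever the orientations. The two directions together therefore contribute at most $|U^+|/n$, and the total is at most $3|U^+|/n$.

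Otherwise $h'\equiv\eps h^j\pmod{n'}$ for some $j$ and sign $\eps$, as $t$ is coprime to $n'$. Here $j$ is odd, because $1\pm h'$ are units modulo $q_1$. All marks are multiples of $q_0$, so $h't_i(f)\equiv\eps t_{i+j}(f)\pmod n$ for all $i$ and $f$. Take $i=0$ if $j=1$, take $i=2$ if $j=3$, and take $i=1$ if $j\in\{5,7,\ldots,15\}$. Then $\sigma_i(f)\sigma_{i+j}(f)=P(f)$ on $F$.

Define an affine map $\chi\colon\ZZ^2\to\Lambda_\phi$ by $\chi(f)=t_i(f)\bv_4-\eps t_{i+j}(f)\bv_3$, and let $\chi_0$ be its linear part. For $c\in\phi^{-1}(0)$, let $a(c)$ and $b(c)$ be the orientations of the $\bv_4$-copy and the $\bv_3$-copy centered at $c$. Use $0$ if the copy is absent or $c\notin U$. Comparing letters at $c+t_i(f)\bv_4$ shows that $\eps\,a(c)\,b(c+\chi(f))P(f)\geq0$. Hence, for each $c$,
\begin{equation}\label{eq:pullback}
x\mapsto a\big(c+\chi_0(x)\big),\qquad x\mapsto\eps\,b\big(c+\chi(x)\big)
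\end{equation}
is a compatible pair.

This pair is supported in the periodic set $Y$ of those $x$ for which $c+\chi_0(x)$ is within $2\eta^2n$ of $U$. For $x\in Y+F-F$, the point $c+\chi_0(x)$ is within $6\eta^2n$ of $U$. Apply Proposition~\ref{prop:pattern}(a) and average over $c$. The number of diagonal copies centered in $U$ is at most $1+\rho$ times the number of points of $\phi^{-1}(0)$ within $6\eta^2n$ of $U$. By the diameter bound in Lemma~\ref{lem:mixing}, this is at most $(1+\rho)|U^+|/n$. Adding the axis directions proves \eqref{eq:one-phase}.

For the last assertion, let $U$ be the whole torus. Since $\rho>0$, we must be in the final case, and the pairs \eqref{eq:pullback} have average value at least $1+\rho$. Proposition~\ref{prop:pattern}(a) gives a periodic maximizer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Take $w$ from Construction~\ref{constr:word} and $\lambda=\nu/(Rn)$. Stacking gives $C_2(w)\geq3C_1(w)=3/(2k)$. Lemma~\ref{lem:lower} and Proposition~\ref{prop:pattern}(b) give $C_2(w)\geq(3+\rho)/n$. Lemma~\ref{lem:upper} and Proposition~\ref{prop:peierls} give the matching upper bound. By \eqref{eq:tie},
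\[C_2(w)=\max\left(\frac3{2k},\frac{3+\rho}n\right)=3C_1(w)+\lambda\max\big(\beta(\Phi),0\big).\]

Let $\beta(\Phi)>0$. A periodic maximizer gives a clean set of density $\rho$, and hence an extremal grid. Conversely, the copies in an extremal grid belong to one mixing phase by Proposition~\ref{prop:peierls}, so Lemma~\ref{lem:upper} gives a periodic maximizer.

If $\Phi$ is identically zero, then the stacked grid is extremal, and so is the grid of Lemma~\ref{lem:lower} for a clean set of density $\rho$. The letter $w_0$ occurs only once in $w$. Its frequency is $1/(2k)$ in the first grid and $1/n$ in the second.
\end{proof}

\section{Conclusion and directions for future work}\label{sec:conclusion}

The word search problem has a closed-form solution on the line \cite{HS}, and we have shown that it is undecidable in the plane. Our words are extremely long, and our alphabet, although fixed, is very large. In particular, our results say nothing about the short words $\mathsf{ABB}$ and $\mathsf{ABBB}$ highlighted in \cite{HS}.

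\begin{question}
Does Theorem~\ref{thm:main} hold over a two-letter alphabet?
\end{question}

The first obstacle is Lemma~\ref{lem:rigid}, which needs power residues of large index. Our proof is also specific to the plane.

\begin{question}
Is $d$-stackability undecidable for each fixed $d\geq3$? Is there a word with no extremal grid in any dimension $d\geq2$?
\end{question}

Finally, our grids leave most of one direction unused. At the other extreme, \cite{HS} calls a word \emph{$2$-slantable} if $C_2(w)=4C_1(w)$. This condition leaves much less room for computation.

\begin{question}
Is $2$-slantability decidable?
\end{question}

\begin{thebibliography}{99}
\bibitem{AK} N.~Alon and N.~Kravitz. Cats in cubes. arXiv:2211.14887.
\bibitem{Berger} R.~Berger. The undecidability of the domino problem. \emph{Mem. Amer. Math. Soc.}, 66, 1966.
\bibitem{Brauer} A.~Brauer. \"Uber Sequenzen von Potenzresten. \emph{Sitzungsber. Preuss. Akad. Wiss.}, pages 9--16, 1928.
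\bibitem{BL} A.~Bruen and B.~Levinger. A theorem on permutations of a finite field. \emph{Canad. J. Math.}, 25:1060--1065, 1973.
\bibitem{Carlitz} L.~Carlitz. A theorem on permutations in a finite field. \emph{Proc. Amer. Math. Soc.}, 11:456--459, 1960.
\bibitem{GT} R.~Greenfeld and T.~Tao. A counterexample to the periodic tiling conjecture. \emph{Ann. of Math.}, 200:301--363, 2024.
\bibitem{GK} Yu.~Sh. Gurevich and I.~O. Koryakov. Remarks on Berger's paper on the domino problem. \emph{Siberian Math. J.}, 13:319--321, 1972.
\bibitem{HLS} Z.~Halberstam, M.~Lee, and C.~Schildkraut. Modular $n$-queens in higher dimensions. arXiv:2611.14754.
\bibitem{HS} Z.~Halberstam and C.~Schildkraut. Words with repeated letters in a grid. arXiv:2511.19678.
\bibitem{McConnel} R.~McConnel. Pseudo-ordered polynomials over a finite field. \emph{Acta Arith.}, 8:127--151, 1963.
\bibitem{Mills} W.~H. Mills. Characters with preassigned values. \emph{Canad. J. Math.}, 15:169--171, 1963.
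\bibitem{PS} G.~Patchell and S.~Spiro. The maximum number of appearances of a word in a grid. arXiv:2207.11273.
\bibitem{Peierls} R.~Peierls. On Ising's model of ferromagnetism. \emph{Proc. Cambridge Philos. Soc.}, 32:477--481, 1936.
\bibitem{WC} J.~D. Watson and T.~S. Cubitt. Computational complexity of the ground state energy density problem. arXiv:2107.05060.
\end{thebibliography}

\end{document}
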